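\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\z}{\bar z}
\newcommand{\db}{\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The sharp regularity for strong unique continuation for a Beltrami system in $\mathbb{C}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how regular a $2\times2$ matrix $Q$, vanishing to infinite order at the origin, must be for the system $u_{\bar z}=Qu_z$ to have strong unique continuation there. The class $\mathcal C^{1,\omega}$ suffices if and only if $\int_0^1(s\,\omega(s))^{-1/2}ds=\infty$. In particular there is no counterexample with smooth coefficients, which answers a question of Coffman and Pan. For maps into $\mathbb C^4$ we construct one.
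\end{abstract}

\section{Introduction}
{\renewcommand{\thefootnote}{}\footnotetext{MSC 2020: 35B60 (Primary); 35A02, 35J46, 30G20 (Secondary)}}

We consider maps $u$ from a plane domain to $\co^2$ which solve
\begin{equation}\label{sys}
u_{\z}=Q(z)u_z,
\end{equation}
and ask whether $u$ must be zero when both $Q$ and $u$ vanish to infinite order at the origin. For scalar $u$ the answer is yes for any measurable $Q$ with $\sup|Q|<1$ (\cite{aim}). For maps into $\co^2$, Rosay (\cite{rosay}) found a smooth nonzero $u$ vanishing to infinite order with $Q$ tending to $0$ logarithmically. Coffman and Pan (\cite{cp}) then gave an example where $Q$ is continuous and vanishes to infinite order. Their $Q$ is not Lipschitz, and they asked whether more regularity restores strong unique continuation, or whether there is a counterexample with $Q$ smooth.

We will show that, for $\nabla Q$ with modulus of continuity $\omega$, strong unique continuation holds exactly when
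\begin{equation}\label{osg}
\int_0^1\frac{ds}{\sqrt{s\,\omega(s)}}=\infty .
\end{equation}
More precisely, if (\ref{osg}) holds, every elliptic system (\ref{sys}) with $Q\in\cc^{1,\omega}$ has strong unique continuation at each point where $Q$ has a double eigenvalue, and weak unique continuation everywhere (Theorem \ref{pos}). Thus $Q(0)=0$ is enough, and the condition on the eigenvalues cannot be dropped (Example \ref{distinct}). If (\ref{osg}) fails, there is a smooth solution with an isolated zero of infinite order for some $Q\in\cc^{1,\omega}$ vanishing at any prescribed rate (Theorem \ref{neg}). For instance, when $\omega(s)$ behaves like $s\log^\gamma(1/s)$ near $0$, uniqueness holds if and only if $\gamma\le2$. So $\cc^{1,1}$ suffices, while $\bigcap_{\alpha<1}\cc^{1,\alpha}$ does not. In $\co^4$ even smoothness does not suffice (Theorem \ref{four}).

Uniqueness for planar systems goes back to Carleman (\cite{carleman}), for simple characteristics. Hile and Protter (\cite{hp}) and \=Okaji (\cite{okaji}) treated systems of normal type; here $Q$ need not be normal or diagonalizable. The closest positive result we know is Watanabe's theorem (\cite{wat}) on weak unique continuation for a scalar planar operator with non-smooth double characteristics. For real second order equations the dividing line is Osgood's condition on the coefficients (\cite{tarama}, \cite{mandache}, \cite{jez}), and (\ref{osg}) is Osgood's condition for $\sqrt{s\,\omega(s)}$. Our examples use the method of Pli\'s (\cite{plis1}, \cite{plis2}). Our Carleman estimate uses H\"ormander's localization (\cite{h}, \S17.2) and, as in \cite{tarama}, a weight adapted to the modulus. The further ingredient is a correction of the weight built from the discriminant of $Q$.

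Section \ref{setup} contains the tools for the examples, which are given in Section \ref{examples}. Section \ref{system} proves uniqueness, and Section \ref{remarks} has some remarks and a question.

\section{General Setup}\label{setup}

\subsection{Notation}

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(1)=1$. Then $\omega(s)/s$ is nonincreasing and $s\le\omega(s)\le1$ on $[0,1]$. Put
$$\|f\|_{1,\omega}=\sup|f|+\sup|\nabla f|+\sup_{z\ne z'}\frac{|\nabla f(z)-\nabla f(z')|}{\omega(|z-z'|)},$$
and let $\cc^{1,\omega}$ be the class of $\cc^1$ functions for which this is locally finite. We call $Q$ \emph{elliptic} if its eigenvalues lie in the open unit disk. A function is \emph{flat} at $z_0$ if its $L^2$ norm on the disk $D(z_0,r)$ is $O(r^k)$ for every $k$. Fix a smooth $\chi:\re\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

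We mostly work on the cylinder $\zeta=t+i\theta$, $\theta\in\re/2\pi\mathbb Z$, with $z=e^{-\zeta}$. The symbols $\partial$, $\db$ denote $\partial_\zeta$, $\partial_{\bar\zeta}$, so (\ref{sys}) becomes
$$\db u=e^{2i\theta}Q\,\partial u.$$
A smooth function is \emph{rapidly decreasing} if each of its $(t,\theta)$-derivatives is $O(e^{-kt})$ as $t\to\infty$, for every $k$. As a function of $z$ it then extends smoothly to the origin and is flat there (\cite{cp}, Lemma 2.2).

\subsection{Removing terms of order zero}

\begin{lem}\label{gauge}
Let $Q_1$, $B$ be smooth $N\times N$ matrices near $z=0$, with $Q_1$ elliptic. There is a smooth matrix $G$ near $0$, with $G(0)=I$, such that if $u_{\z}=Q_1u_z+Bu$, then $v=G^{-1}u$ solves $v_{\z}=(G^{-1}Q_1G)v_z$.
\end{lem}
\begin{proof}
It is enough to solve $G_{\z}-Q_1G_z-BG=0$. After rescaling $D(0,r)$ to the unit disk, this operator differs from $\partial_{\z}-Q_1(0)\partial_z$ by $O(r)$ as a map $\cc^{1,1/2}\to\cc^{0,1/2}$. The constant coefficient elliptic operator has a bounded right inverse. So for small $r$ there is a solution $G=I+O(r)$, which is smooth by elliptic regularity. Multiply it on the right by $G(0)^{-1}$.
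\end{proof}

\subsection{Raising the degree by one step}

In this subsection assume that (\ref{osg}) fails. Define $\delta_n\in(0,1]$ by $\delta_n\omega(\delta_n)=n^{-2}$. Then $\delta_n\ge n^{-2}$ and
$$\sum_n\delta_n=\int_0^1\#\{n:\delta_n>s\}\,ds\le\int_0^1\frac{ds}{\sqrt{s\,\omega(s)}}<\infty.$$
Choose $1\le M_n\to\infty$ so slowly that the numbers $\ell_n=M_n\delta_n$ are summable. Then
\begin{equation}\label{ell}
\sum\ell_n<\infty,\qquad \ell_n\ge n^{-2},\qquad n^{-2}\le M_n^{-1}\ell_n\omega(\ell_n).
\end{equation}

\begin{lem}\label{step}
For large $n$ there are smooth functions $f_n$, $q_n$ on the cylinder with $\db^2f_n=q_n\partial^2f_n$ and these properties, where the constants do not depend on $n$:
\begin{itemize}
\item $q_n$ is supported in $|t|\le3\ell_n$, and $\|q_n\|_{1,\omega}\le C/M_n$;
\item $f_n$ is a positive multiple of $e^{-n^4\zeta}$ for $t\le-3\ell_n$, and of $e^{-(n+1)^4\zeta}$ for $t\ge3\ell_n$;
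\item $(\partial f_n,\db f_n)$ has no zeros;
\item $|\nabla^kf_n|\le C_kn^{4k}A(t)$, where $A>0$ is locally Lipschitz, $A=|f_n|$ for $|t|\ge3\ell_n$, and $(\log A)'\le-n^4/2$.
\end{itemize}
\end{lem}
\begin{proof}
Write $\ell=\ell_n$, $p_-=n^4$, $p_+=(n+1)^4$, $\sigma=2/n$, and set
$$\alpha_\pm(t)=\pm\frac{p_\pm\sigma}{1\pm\sigma}\,\chi\Big(\pm\frac t\ell-1\Big),\qquad
F_\pm=\exp\Big(-p_\pm\zeta+2\int_0^t\alpha_\pm\Big),$$
$$f_n=\chi(t/\ell)F_-+\chi(-t/\ell)F_+.$$
We have $\db F_\pm=\alpha_\pm F_\pm$ and $\partial F_\pm=(\alpha_\pm-p_\pm)F_\pm$. On $|t|\le2\ell$ the $\alpha_\pm$ are constant, $\db F_\pm=\mp\sigma\partial F_\pm$, and
$$|F_+/F_-|=e^{\gamma t},\qquad\gamma=p_-\frac{1+\sigma}{1-\sigma}-p_+\frac{1-\sigma}{1+\sigma}=4n^3+O(n^2).$$
In particular $\gamma\ell\ge n$. Define $q_n=\sigma^2$ for $|t|\le\ell$, and $q_n=\db^2f_n/\partial^2f_n$ elsewhere.

On $|t|\le\ell$ the equation holds for both $F_+$ and $F_-$. The vector $(\partial f_n,\db f_n)$ is a combination of $(1,\sigma)$ and $(1,-\sigma)$ with nonzero coefficients, so it is not zero.

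On $\ell\le\pm t\le2\ell$ we have $f_n=F_\pm(1+\rho)$, where the derivatives of $\rho$ of order $k\ge0$ are $O(n^{C_k}e^{-n})$. So $\partial f_n$ and $\partial^2f_n$ do not vanish, $q_n$ is smooth across $|t|=\ell$, and $q_n-\sigma^2$ satisfies bounds of the same form as $\rho$.

On $\pm t\ge2\ell$ we have $f_n=F_\pm$, $\partial f_n\ne0$, and
$$q_n=\frac{\alpha_\pm^2+\alpha_\pm'/2}{(p_\pm-\alpha_\pm)^2+\alpha_\pm'/2},\qquad \alpha_\pm^{(k)}=O(n^3\ell^{-k}),\qquad\ell^{-1}\le n^2.$$

In all three regions, for $k=0,1,2$, we obtain by (\ref{ell})
$$|\nabla^kq_n|\le Cn^{-2}\ell^{-k}\le CM_n^{-1}\ell^{1-k}\omega(\ell).$$
Since $\omega(\ell)\min(1,s/\ell)\le\omega(s)$, this gives $\|q_n\|_{1,\omega}\le C/M_n$. The last property holds with $A=|F_\pm|$ for $\pm t\ge0$.
\end{proof}

\section{Examples}\label{examples}

\begin{thm}\label{neg}
Suppose that {\rm(\ref{osg})} fails, and let $\varepsilon:(0,\infty)\to(0,\infty)$ be nondecreasing. There are a smooth map $u:\co\to\co^2$ and an elliptic $Q\in\cc^{1,\omega}(\co)$ satisfying {\rm(\ref{sys})}, such that
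\begin{itemize}
\item $u$ is flat at the origin and has no other zero;
\item $Q$ is smooth off the origin, $Q(0)=0$, and $|Q|+|\nabla Q|\le\varepsilon(|z|)$ for $z\ne0$.
\end{itemize}
There is also a smooth solution $u\not\equiv0$ vanishing on a disk, for an elliptic $Q\in\cc^{1,\omega}(\co)$ with $\|Q\|_{1,\omega}$ as small as we wish.
\end{thm}
\begin{proof}
Let $b_k>0$, $k\ge0$, be small numbers to be specified. Choose large integers $n_0<n_1<\cdots$ with
$$\sum_{n\ge n_0}8\ell_n<\tfrac12,\qquad n_k\ge1/b_k,\qquad M_n^{-1}\le b_k^2\quad(n\ge n_k).$$
Call the strip $|t|\le4\ell_n$ of Lemma \ref{step}, with its functions, step $n$. Translate the steps $n_k\le n<n_{k+1}$ so that they lie consecutively in $k\le t\le k+\frac12$. Multiply the $f_n$ by positive constants so that they join to one smooth function $f$, which outside the steps is a multiple of a holomorphic exponential. The amplitudes $A$ join in the same way. Keep the name $q_n$ for the translates.

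Let $\eta$ be smooth, equal to $1$ on $[0,\frac12]$, and supported in $(-\frac14,\frac34)$. Define $u=(\partial f,0)$ for $t\le0$, and
$$u=\begin{bmatrix}\partial f\\ b_k^{-1}\db f\end{bmatrix}\ \ (k\le t\le k+1),\qquad
Q_k=e^{-2i\theta}\begin{bmatrix}0&b_k\eta(t-k)\\ b_k^{-1}\sum_{n_k\le n<n_{k+1}}q_n&0\end{bmatrix}.$$
Then $u$ is smooth on the cylinder and has no zeros. It solves (\ref{sys}) with $Q=\sum Q_k$. Indeed, inside the steps this says $\db\partial f=\partial\db f$ and $\db^2f=q_n\partial^2f$, and outside them $u^2=0$ and $u^1$ is holomorphic.

The $q_n$ have disjoint supports, so $\|Q_k\|_{1,\omega}\le Cb_k$ on the cylinder. In the $z$-plane the norm is at most $Ce^{2k}b_k$. Choose $b_k$ to make this at most $2^{-k-2}\min\{1,\varepsilon(e^{-k-1})\}$. The claims about $Q$ follow.

At a point $t>0$, let $n=n(t)$ be the index of the latest step begun. Since $(\log A)'\le-n^4/2$ and $n(t)\to\infty$, we have $A=O(e^{-kt})$ for all $k$. Step $n-1$ has length at least $8(n-1)^{-2}$, so also $A\le Ce^{-n^2}$. The derivatives of $u$ of order $j$ are $O(n^{4j+5}A)=O(A^{1/2})$. Hence $u$ is rapidly decreasing.

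For the last claim, place all the steps $n\ge n_0$ consecutively in $[0,\frac12]$ and take $Q=Q_0$, with the sum over all $n\ge n_0$. The steps accumulate at some $t_*<\frac12$. The bound $A\le Ce^{-n^2}$ shows that $u$, extended by $0$ for $t\ge t_*$, is smooth. The sum $\sum q_n$ converges in $\cc^1$, and $\|Q\|_{1,\omega}\le Cb_0$ as before.
\end{proof}

The next example adapts the mechanism of Pli\'s's smooth examples (\cite{plis1}), a turning point that moves with the frequency, to coefficients flat at a point.

\begin{thm}\label{four}
For every $N\ge4$ there are, near $0\in\co$, a smooth $N\times N$ matrix $Q$, flat at $0$, and a smooth $\co^N$-valued solution of {\rm(\ref{sys})} with an isolated zero of infinite order at $0$.
\end{thm}
\begin{proof}
It suffices to treat $N=4$. Let $J$ have ones on the superdiagonal and $E$ a one in the lower left corner, all other entries being zero. For large $t$ put $\xi=e^{t^3}$, $b=e^{-t^2}$, $M=b(J-\xi^{-2}E)$, and
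$$\mathcal Pu=2\db u+M(\db-\partial)u+bEu.$$
On $n+1\le\xi\le n+4$ let
$$\lambda_n=(n^{-2}-\xi^{-2})^{1/4}=(1+o(1))\big(2(\xi-n)n^{-3}\big)^{1/4},$$
where $o(1)$ refers to $n\to\infty$. The function
$$u_n=c_ne^{-n^2\zeta}\diag(1,\lambda_n,\lambda_n^2,\lambda_n^3)\,y(\xi),\qquad c_n>0,$$
satisfies $\mathcal Pu_n=0$ exactly when
$$\frac{dy}{d\xi}=-\Gamma_n(J+E)y-\frac{d\log\lambda_n}{d\xi}\diag(0,1,2,3)\,y,\qquad\Gamma_n=\frac{n^2b\lambda_n}{3t^2\xi}=n^{1/4-o(1)}.$$
The second coefficient is bounded. Take $y(n+4)=\mathbf1=(1,1,1,1)$ and solve backwards. The entries of $y$ stay positive, and their sum $S$ satisfies $d\log S/d\xi=-\Gamma_n+O(1)$. The vector $Y=y/S-\frac14\mathbf1$ satisfies
$$-dY/d\xi=\Gamma_n(J+E-I)Y+O(1).$$
Its entries have sum zero, so $\langle(J+E)Y,Y\rangle=(Y_1+Y_3)(Y_2+Y_4)\le0$. Since $Y(n+4)=0$, it follows that $Y=o(1)$.

Thus $|u_n|$ is comparable to $A_n=c_ne^{-n^2t}S$, and $u_n^2/u_n^1=(1+o(1))\lambda_n$ (superscripts denote components). By the differential equation, the derivatives of $u_n$ of order $k$ are $O(n^{C_k}A_n)$.

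On $n+2\le\xi\le n+4$, both $\lambda_{n+1}/\lambda_n$ and $\Gamma_{n+1}/\Gamma_n$ are at most $(3/4)^{1/4}+o(1)$. As $(2n+1)\,dt/d\xi=O(1)$, for large $n$ the vectors $u_n$, $u_{n+1}$ are linearly independent there and
$$\frac d{d\xi}\log\frac{A_{n+1}}{A_n}=\Gamma_n-\Gamma_{n+1}+O(1)\ge n^{1/5}.$$
Choose the $c_n$ so that $A_n=A_{n+1}$ at $\xi=n+3$. Let $\eta$ be smooth, equal to $1$ on $[2-\frac16,3+\frac16]$, and supported in $[2-\frac13,3+\frac13]$. For large $n_0$ and $\xi>n_0+2$ set $u=\sum_{n\ge n_0}\eta(\xi-n)u_n$.

Wherever a cutoff varies, the term being cut off is smaller than the other term by a factor $O(e^{-n^{1/5}/6})$. Elsewhere $\mathcal Pu=0$, and $u$ is one $u_n$ or a sum of two independent ones. So $u$ has no zeros, and $\mathcal Pu=Bu$, where the derivatives of $B=(\mathcal Pu)u^*/|u|^2$ of order $k$ are $O(n^{C_k}e^{-n^{1/5}/6})$. Also $d\log A_n/d\xi\le-1$, so $A_n\le Ce^{-\xi}$. Since $n=e^{t^3}+O(1)$, both $u$ and $B$ are rapidly decreasing, as are $b$ and $M$.

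In the variable $z$ we therefore have $u_{\z}=Q_1u_z+B_1u$, where $B_1$ and $Q_1=e^{-2i\theta}(2I+M)^{-1}M$ are smooth and flat at $0$. Lemma \ref{gauge} removes $B_1$ and preserves flatness.
\end{proof}

\begin{example}\label{distinct}
Let $Q_*$ be any elliptic $2\times2$ matrix with eigenvalues $\lambda_1\ne\lambda_2$. Then strong unique continuation at $0$ fails for some smooth $Q$ with $Q(0)=Q_*$. This follows from a theorem of Alinhac (\cite{alinhac}): if a smooth operator $P$ in the plane has two simple, nonreal, nonconjugate characteristic roots at $0$, then there are smooth $c$, $f$ near $0$, flat at $0$, with $Pf=cf$ and $0\in\operatorname{supp}f$. Apply it to $P=L_1L_2$, where $L_j=\partial_{\z}-\lambda_j\partial_z$; the two roots are distinct and lie in the same open half-plane. The map $u=(L_2f,f)$ satisfies $L_1u^1=cu^2$ and $L_2u^2=u^1$. Lemma \ref{gauge} and a constant change of basis finish the construction.
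\end{example}

\section{Uniqueness for the Beltrami system}\label{system}

\begin{thm}\label{pos}
Suppose that {\rm(\ref{osg})} holds. Let $\Omega\subset\co$ be open and connected, let $Q\in\cc^{1,\omega}(\Omega)$ be an elliptic $2\times2$ matrix, and let $u\in W^{1,2}_{loc}(\Omega,\co^2)$ satisfy
$$|u_{\z}-Qu_z|\le C|u|\quad\mbox{a.e.}$$
Then $u\equiv0$ in each of the following cases:
\begin{itemize}
\item $u$ is flat at a point where $Q$ has a double eigenvalue;
\item $u$ vanishes on a nonempty open set.
\end{itemize}
\end{thm}

The proof occupies this section. Its main part shows that in the first case $u$ vanishes near the given point, which we take to be $0$. We use the interior estimate
\begin{equation}\label{interior}
\|\nabla u\|_{L^2(D(z_0,r))}\le Cr^{-1}\|u\|_{L^2(D(z_0,4r/3))}\qquad(r\mbox{ small}),
\end{equation}
which follows by freezing $Q$ at $z_0$ and applying Plancherel's theorem to a cutoff of $u$.

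\subsection{Reductions}

If $\lambda_0$ is the double eigenvalue, the coordinate $z+\lambda_0\z$ replaces $Q$ by $(I-\bar\lambda_0Q)^{-1}(Q-\lambda_0I)$. So we may assume that $Q(0)$ is nilpotent, and also upper triangular. From now on we work on the cylinder, for large $t$. As in \cite{reg}, the first step is to improve the decay of $u$.

\begin{lem}\label{decay}
For some $c>0$, $\|u\|_{W^{1,2}(t>T)}\le C\exp(-ce^{T/2})$ for large $T$.
\end{lem}
\begin{proof}
Let $\tau-\frac12$ be a positive integer, and let $\|v\|_\tau=\|e^{\tau t}v\|_{L^2}$. The symbol of $e^{\tau t}\db e^{-\tau t}$ is $\frac12(i\xi-\tau-k)$, with $\xi\in\re$, $k\in\mathbb Z$. Hence $\|v\|_\tau+\|\nabla v\|_\tau\le C\tau\|\db v\|_\tau$ whenever $e^{\tau t}v\in W^{1,2}$. Applying this to the second component and then the first gives
$$\|v\|_\tau+\|\nabla v\|_\tau\le C\tau^2\|\db v-e^{2i\theta}Q(0)\partial v\|_\tau .$$
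By flatness and (\ref{interior}) we may take $v=(1-\chi(t-T))u$. The right side is then at most
$$C\tau^2e^{-T}(\|v\|_\tau+\|\nabla v\|_\tau)+C\tau^2e^{\tau(T+2)}.$$
Take $\tau$ within $1$ of a small fixed multiple of $e^{T/2}$ and absorb the first term. This gives $\|u\|_{W^{1,2}(t>T+3)}\le C\tau^2e^{-\tau}$.
\end{proof}

Write $e^{2i\theta}Q=mI+R$ with $\tr R=0$, so that $R^2=qI$ for a scalar $q$. The functions $e^{-2i\theta}m$ and $e^{-4i\theta}q$ are $\cc^{1,\omega}$ in $z$ and vanish at $z=0$. Therefore
\begin{equation}\label{coef}
\begin{gathered}
|m|+|\nabla m|+|q|+|\nabla q|\le Ce^{-t},\\
|\nabla q(\zeta')-\nabla q(\zeta)|\le Ce^{-t}\omega(|\zeta'-\zeta|)\quad\mbox{for }|\zeta'-\zeta|\le1.
\end{gathered}
\end{equation}
Put $X=\db-m\partial$ and $w=Ru$. We have $Xu=R\partial u+O(e^{-t}|u|)$, $R_t=O(e^{-t})$, and $R_\theta=2iR+O(e^{-t})$. It follows that
\begin{equation}\label{comp}
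|Xu-\partial w|+|Xw-q\partial u|\le C(|w|+e^{-t}|u|).
\end{equation}

We will compare this system locally with scalar operators $L=\db-\lambda\partial$, where $\lambda$ is constant and $|\lambda|\le k<1$. Let $\bar L=\partial-\bar\lambda\db$ and $\|v\|_\Phi=\|e^\Phi v\|_{L^2}$. The operator $L\bar L$ is real and elliptic. So if $\Phi$ is real and its Hessian is $H+H'$ with $H\ge0$, then
\begin{equation}\label{trace}
L\bar L\Phi\ge c\tr H-C|H'|,
\end{equation}
with constants depending only on $k$.

\begin{lem}\label{scalar}
Let $\kappa,p,K_0>0$ be constants, and let $\Phi\in\cc^2$ be real, with $L\bar L\Phi\ge K_0\kappa^2$ and $|\nabla\Phi|\le3p$ on a disk. For $v\in W^{1,2}$ with compact support in the disk,
$$\kappa\|v\|_\Phi+\frac\kappa p\|\nabla v\|_\Phi\le C\Big(K_0^{-1/2}+\frac\kappa p\Big)\|Lv\|_\Phi,$$
where $C$ depends only on $k$.
\end{lem}
\begin{proof}
For $P=e^\Phi Le^{-\Phi}$ we have $[P^*,P]=2L\bar L\Phi$, so $\|Lv\|_\Phi^2\ge2K_0\kappa^2\|v\|_\Phi^2$. Plancherel's theorem applied to $e^\Phi v$ gives $\|\nabla v\|_\Phi\le C\|Lv\|_\Phi+Cp\|v\|_\Phi$.
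\end{proof}

\subsection{The scales}

Let $\Lambda(s)=\sqrt{s\,\omega(1/s)}$ for $s\ge1$. Then $\Lambda$ is nondecreasing, $\Lambda(s)/\sqrt s$ is nonincreasing, and $1\le\Lambda(s)\le\sqrt s$. Condition (\ref{osg}) says that $\int_1^\infty ds/(s\Lambda(s))=\infty$. So, given $K,\tau\ge1$, the formula
$$\int_\tau^{y(t)}\frac{ds}{s\Lambda(s)}=4K(1-e^{-t/4})$$
defines a \emph{bounded} increasing function $y$ for all $t\ge0$. This is the only use of (\ref{osg}). Set
$$p=e^{t/4}y,\qquad a=e^{-t/4}\Lambda(y).$$
Then
\begin{equation}\label{pa}
\begin{gathered}
p'=(Ka+\tfrac14)p,\qquad|(\log a)'|\le K(1+a),\qquad a\ge e^{-t/4},\\
pa\ge\tau,\qquad a/p\le\tau^{-1/2},\qquad e^{-t}\Lambda(p)^2\le e^{-t/4}a^2.
\end{gathered}
\end{equation}
We will fix $K$ large, then $T$ large, and then let $\tau\to\infty$. We work in $t\ge T-2$. Constants $C$, $c$, and those implied by $O$ and $\asymp$, do not depend on $K$, $T$, $\tau$. We write $o(1)$ for a quantity which, for fixed $K$, is uniformly small when $T$ and $\tau$ are large.

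With $g=(|q_t|^2+|q_\theta|^2)^{1/2}$, define
$$\mu=|q|^{1/2}+\Big(\frac gp\Big)^{1/3}+\Big(\frac ap\Big)^{1/2},\quad
\kappa^2=p\Big(a+\frac g\mu\Big),\quad
d=\frac{|q|^{1/2}}a+\frac g{a^2}+\frac1{\sqrt{pa}}.$$
Here $\mu$ is a regularized gap between the eigenvalues. The weight will be built on disks of size $d$, and the coefficients will be frozen on disks of size $1/\kappa$. The definitions, (\ref{coef}) and (\ref{pa}) give
\begin{equation}\label{basic}
\begin{gathered}
\mu=o(1),\qquad(1+a)d=o(1),\qquad1\le\sqrt{pa}\le\kappa\le\sqrt2\,p\mu,\\
\kappa\mu\ge a,\qquad pg\le\kappa^2\mu,\qquad 1/\kappa\le d.
\end{gathered}
\end{equation}
If $|q|^{1/2}\le\mu/2$, one of the other two terms of $\mu$ is at least $\mu/4$, so
\begin{equation}\label{smallq}
|q|^{1/2}\le\mu/2\ \Longrightarrow\ \mu\le8\kappa/p.
\end{equation}

\begin{lem}\label{slow}
There is a constant $c_0>0$ for which the following hold, with $p,a,g,\mu,\kappa,d$ in the radii and bounds evaluated at $\zeta$.
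\begin{itemize}
\item If $1/p\le r\le1$ and $|\zeta'-\zeta|\le r$, then
\begin{equation}\label{taylor}
|\nabla q(\zeta')-\nabla q(\zeta)|\le a^2r,\qquad|q(\zeta')-q(\zeta)|\le gr+a^2r^2.
\end{equation}
\item On $D(\zeta,c_0d)$, the functions $p$, $a$, $d$ are comparable to their values at $\zeta$.
\item On $D(\zeta,c_0/\kappa)$, so are $\mu$ and $\kappa$, and
\begin{equation}\label{freeze}
|m-m(\zeta)|\le C\kappa/p,\qquad|q-q(\zeta)|\le C\kappa\mu/p.
\end{equation}
\end{itemize}
\end{lem}
\begin{proof}
For $r\ge1/p$, concavity gives $\omega(r)\le r\Lambda(p)^2$. So (\ref{taylor}) follows from (\ref{coef}) and (\ref{pa}) for large $T$. By (\ref{pa}) and $(1+a)d=o(1)$, the functions $p$ and $a$ change by a factor $1+o(1)$ on $D(\zeta,d)$.

Both radii $c_0d$ and $c_0/\kappa$ exceed $1/p$, because $\kappa/p=o(1)$. On the first disk, (\ref{taylor}) shows that $g$ changes by at most $c_0a^2d$ and $q$ by at most $2c_0a^2d^2$. So $d$ changes by a factor at most $2$ if $c_0$ is small.

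On the second disk, $g$ changes by at most $c_0a^2/\kappa\le c_0\min(a\mu,p\mu^3)$, and $q$ by at most
$$c_0(g/\kappa+a^2/\kappa^2)\le2c_0\kappa\mu/p\le3c_0\mu^2.$$
So $\mu$, and then $a+g/\mu$, change by bounded factors. Finally, $m$ changes by at most $Ce^{-t}/\kappa\le Ca/\kappa\le C\kappa/p$.
\end{proof}

Thus $r=c_0d$ and $r=c_0/\kappa$ are slowly varying radii. For either one, the standard covering lemma (\cite{h}, \S1.4) gives a locally finite family of disks $D_j=D(\zeta_j,r(\zeta_j))$ of bounded overlap, and $0\le\varphi_j\in\cc_0^\infty(D_j)$ with $|\nabla^k\varphi_j|\le C_kr(\zeta_j)^{-k}$ and $\sum\varphi_j=1$ on the region to be covered. A subscript $j$ on $p,a,d,\mu,\kappa,m,q$ denotes the value at $\zeta_j$.

\subsection{The weight}

The eigenvalues $m\pm\sqrt q$ have gradients of size $|\nabla q|/|q|^{1/2}$, which can be unbounded even for smooth $q$. For nonnegative $q$, integral bounds on this quantity are familiar from \cite{cjs}. We will dominate its regularization $g/\mu$ by the Hessian of a function with small gradient.

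\begin{lem}\label{weight}
For $K$, then $T$ and $\tau$, large, there is a real $\Phi\in\cc^2(\{t>T-1\})$ such that
$$|\nabla\Phi-(p,0)|\le p/2,\qquad L\bar L\Phi\ge cK^{1/2}\kappa^2\quad\mbox{for all }|\lambda|\le\tfrac12.$$
\end{lem}
\begin{proof}
Cover $t\ge T-1$ using $r=c_0d$. Let $\tilde q_j$ be the convolution of $q$ with a radial mollifier of radius $1/p_j$. By (\ref{taylor}), on $D_j$,
$$|\tilde q_j-q|\le Ca^2/p^2,\qquad|\nabla\tilde q_j-\nabla q|\le Ca^2/p,\qquad|\nabla^2\tilde q_j|\le Ca^2.$$
Define
$$h_j=\big(|\tilde q_j|^2+a_j^2/p_j^2\big)^{1/4},\qquad\psi_j=\frac{p_jh_j^3}{a_j^2d_j}.$$
On $D_j$ we have $h_j\le C\min(\mu,ad)$ and $|\nabla\tilde q_j|\le Ca^2d$. For $\epsilon>0$, the function $F(x)=(|x|^2+\epsilon^2)^{3/4}$ on $\re^2$ satisfies $|\nabla F|\le\frac32F^{1/3}$ and $\nabla^2F\ge\frac34F^{-1/3}I$. Since $h_j^3=F(\tilde q_j)$ with $\epsilon=a_j/p_j$, the chain rule gives
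$$|\psi_j|\le Cpad^2,\qquad|\nabla\psi_j|\le Cpad,\qquad\nabla^2\psi_j=H_j+O(pa),$$
where
$$H_j\ge0,\qquad\tr H_j\ge c\,\frac{p|\nabla\tilde q_j|^2}{a^2d\mu}.$$

We claim that $\tr H_j+pa\ge c\kappa^2$ on $D_j$. Where $g\le a\mu$, we have $\kappa^2\le2pa$. Where $g>a\mu$, we have $a^2d\le g+a\mu\le2g$ and $a^2/p\le a\mu^2=o(1)g$. There $|\nabla\tilde q_j|\ge g/2$, so $\tr H_j\ge cpg/\mu$. This proves the claim.

Put $\Psi=\sum\varphi_j\psi_j$ and $H=\sum\varphi_jH_j\ge0$. Then
$$|\nabla\Psi|\le Cpad=o(1)p,\qquad\nabla^2\Psi=H+O(pa),\qquad\tr H+pa\ge c\kappa^2.$$
Let $\Phi=\int_0^tp+K^{1/2}\Psi$. The gradient bound holds for large $T$ and $\tau$. By (\ref{trace}) and $p'\ge Kpa$,
$$L\bar L\Phi\ge cKpa+cK^{1/2}\tr H-CK^{1/2}pa,$$
which gives the second bound for large $K$.
\end{proof}

\subsection{The Carleman estimate}

For any pair $U=(u,w)$ of $\co^2$-valued functions, write
$$[U]=\mu|u|+|w|,\quad[\nabla U]=\mu|\nabla u|+|\nabla w|,\quad\EE(U)=\mu|Xu-\partial w|+|Xw-q\partial u|.$$

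\begin{lem}\label{carl}
For $K$, then $T$ and $\tau$, large, every $U\in W^{1,2}$ with compact support in $t>T$ satisfies
$$\|\kappa[U]\|_\Phi\le CK^{-1/4}\|\EE(U)\|_\Phi.$$
\end{lem}
\begin{proof}
Cover $t\ge T$ using $r=c_0/\kappa$, and first let $U$ have compact support in one $D_j$. Put $X_j=\db-m_j\partial$. By (\ref{freeze}), replacing $m,q$ by $m_j,q_j$ changes $\EE(U)$ by at most $C(\kappa/p)[\nabla U]$.

If $|q_j|^{1/2}\ge\mu_j/2$, choose $\sigma$ with $\sigma^2=q_j$, and set $v_\pm=w\pm\sigma u$ and $L_\pm=X_j\mp\sigma\partial$. Then
$$L_\pm v_\pm=(X_jw-q_j\partial u)\pm\sigma(X_ju-\partial w).$$
Otherwise set $v_+=\mu_ju$, $v_-=w$ and $L_\pm=X_j$. By (\ref{smallq}), we then have $\mu|\partial w|+|q_j||\partial u|\le C(\kappa/p)[\nabla U]$. In both cases
$$|v_+|+|v_-|\asymp[U],\qquad|\nabla v_+|+|\nabla v_-|\asymp[\nabla U],$$
$$|L_\pm v_\pm|\le C\EE(U)+C(\kappa/p)[\nabla U].$$
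The coefficients of $\partial$ in $L_\pm$ are $o(1)$, and so is $\kappa/p$. Lemmas \ref{scalar} and \ref{weight} give
$$\|\kappa[U]\|_\Phi+\Big\|\frac\kappa p[\nabla U]\Big\|_\Phi\le CK^{-1/4}\Big(\|\EE(U)\|_\Phi+\Big\|\frac\kappa p[\nabla U]\Big\|_\Phi\Big).$$
For large $K$ the last term is absorbed.

For general $U$, we have $\EE(\varphi_jU)\le\varphi_j\EE(U)+C\kappa[U]$ on $D_j$, because $|\nabla\varphi_j|\le C\kappa$ and $|q|\le\mu^2$. Square the estimates for $\varphi_jU$ and sum over $j$. By bounded overlap,
$$\|\kappa[U]\|_\Phi\le CK^{-1/4}\big(\|\EE(U)\|_\Phi+\|\kappa[U]\|_\Phi\big),$$
and we absorb once more.
\end{proof}

\subsection{End of the proof of Theorem \ref{pos}}

Return to the solution $u$, with $w=Ru$. Since $\kappa\ge1$ and $\kappa\mu\ge a\ge e^{-t/4}$, (\ref{comp}) gives $\EE(U)\le C\kappa[U]$. As $y$ is bounded, $|\Phi|+\kappa$ is at most a multiple of $e^{t/4}$ for fixed $K,T,\tau$. By Lemma \ref{decay} we may therefore remove a cutoff at $t=\infty$ and apply Lemma \ref{carl} to $\eta U$, where $\eta=1-\chi(t-T)$. For $K$ large, absorption gives
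$$\|\eta e^{-t/4}u\|_\Phi\le\|\kappa[\eta U]\|_\Phi\le C\|\eta'u\|_\Phi.$$
Now $\Phi_t\ge p/2$, $|\Phi_\theta|\le p/2$, and $p\ge\tau$ is increasing. Hence
$$\inf_{t\ge T+8}\Phi\ \ge\sup_{T\le t\le T+2}\Phi+(3-\tfrac\pi2)\,p(T+2)\ \ge\sup_{T\le t\le T+2}\Phi+\tau.$$
Letting $\tau\to\infty$ gives $u=0$ for $t>T+8$. So the first case of the Theorem reduces to the second.

Suppose that the interior $\Omega_0$ of the zero set of $u$ is nonempty and is not $\Omega$. Then there is a disk $D\subset\Omega_0$ with a boundary point $z_0\in\Omega\setminus\Omega_0$.

First, $u$ is flat at $z_0$. Otherwise there are $r_j\to0$ for which the ratios $\|u\|_{L^2(D(z_0,2r_j))}/\|u\|_{L^2(D(z_0,r_j))}$ are bounded. Normalize $u(z_0+r_jz)$ in $L^2(D(0,1))$. By (\ref{interior}) and Rellich's theorem, a subsequence converges in $L^2(D(0,\frac32))$ to a nonzero solution of $v_{\z}=Q(z_0)v_z$. This solution is real analytic and vanishes on a half-disk, which is impossible. So if $Q(z_0)$ has a double eigenvalue, what we have proved gives $z_0\in\Omega_0$, a contradiction.

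If the eigenvalues are distinct, we are in Carleman's classical case; we recall the argument. A $\cc^1$ diagonalization near $z_0$ replaces $u$ by a map $v$ with $|v^i_{\z}-\lambda_iv^i_z|\le C|v|$, where $\lambda_i\in\cc^1$ and $|\lambda_i|\le k<1$. After a M\"obius change of variable, $z_0=0$, and near $0$ the support of $v$ lies in a disk in $\{x\le0\}$ tangent to the imaginary axis at $0$; here $x=\operatorname{Re}z$. Use Lemma \ref{scalar} in the variable $z$, with $\Phi=\tau(x+Kx^2)$, $p=\tau$, $\kappa=\sqrt\tau$, on disks of radius $1/\kappa$. Freezing $\lambda_i$ costs $C\kappa/p$ times the gradient. For large $K$ and $\tau$, summing as in Lemma \ref{carl} gives
$$\sqrt\tau\,\|f\|_\Phi\le C\|f_{\z}-\lambda_if_z\|_\Phi$$
for $f$ supported in a small fixed disk about $0$. Apply this to $\chi(-x/\epsilon)v^i$, with $\epsilon$ small, add over $i$, and let $\tau\to\infty$. We obtain $v=0$ near $0$, again a contradiction.\qed

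\section{Remarks and Questions}\label{remarks}

\begin{rem}
When $Q(0)$ is nilpotent, the proof that a flat solution vanishes near $0$ uses only that $Q$ is Lipschitz and that its discriminant $(\tr Q)^2-4\det Q$ is in $\cc^{1,\omega}$. The second derivative is thus needed for one scalar function only. In Theorem \ref{neg} the eigenvalues are square roots of that function, which explains the square root in (\ref{osg}).
\end{rem}

\begin{rem}
Rosay (\cite{rosay}) asked whether weak unique continuation for the scalar Beltrami equation with a $\cc^1$ coefficient extends to matrix coefficients that are not normal. Theorem \ref{neg} shows that it does not, already for $2\times2$ matrices. For that size, Theorems \ref{neg} and \ref{pos} show that (\ref{osg}) is the exact condition for the weak property as well.
\end{rem}

\begin{rem}
For smooth $N\times N$ matrices $Q$ that are flat at the origin, strong unique continuation holds for $N\le2$ and fails for $N\ge4$. We have not decided the case $N=3$. Is there a smooth counterexample in $\co^3$?
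\end{rem}

\end{document}
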